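# Weak linkages in finite and infinite graphs: a spare edge, the Eulerian case, and a lossless reduction to finite graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** For odd $k$, every $(k+1)$-edge-connected graph is weakly $k$-linked. This is due to Huck for finite graphs and to Assem and Richter for infinite graphs. We show that such a graph, of any cardinality, remains weakly $k$-linked after any edge is deleted, which is best possible. The argument includes a short proof of Huck's theorem. Under the Eulerian parity condition we lower the required connectivity to the optimal value $2\lfloor k/2\rfloor$. Finally, we prove that for every $k$, infinite graphs need exactly the same edge-connectivity as finite graphs to be weakly $k$-linked.

## 1. Introduction

Graphs may have parallel edges and any cardinality. A graph is *weakly $k$-linked* if, for any $k$ pairs of vertices $(s_i,t_i)$, not necessarily distinct, it contains pairwise edge-disjoint $s_i$–$t_i$ paths. Thomassen [13] conjectured that edge-connectivity $k$ suffices when $k$ is odd, and that $k+1$ suffices when $k$ is even.

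**Previous results.** The conjecture is known for $k\le4$ (see [5, 9, 11]), and for odd $k$ when there are at most six distinct terminals [11]. The best general bound for finite graphs is Huck's [6]: for odd $k$, edge-connectivity $k+1$ suffices. Ok, Richter and Thomassen [10] obtained $k+2$ for one-ended locally finite graphs. Assem and Richter [2] obtained $k+1$ for all infinite graphs.

Assem and Richter also found immersions of finite $2m$-edge-connected graphs in $(2m+1)$-edge-connected locally finite graphs, and applied them to orientations. That application has since been superseded by the proof of Nash-Williams' orientation conjectures in [1], which uses a different method.

**New results.** The first theorem strengthens the main theorem of [2].

**Theorem 1.** *Let $k$ be odd, let $G$ be a $(k+1)$-edge-connected graph, and let $e$ be any edge of $G$. Then $G-e$ is weakly $k$-linked.*

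Equivalently, for odd $k$, Thomassen's conjecture holds for every $k$-edge-connected graph in which some two vertices are separated by all cuts of size $k$.

For the next theorem, $D$ is the *demand graph* with edges $s_1t_1,\dots,s_kt_k$. Its vertices are the *terminals*.

**Theorem 2.** *Let $k\ge1$. Suppose that every finite cut of $G+D$ has even size, and that any two terminals are joined by $2\lfloor k/2\rfloor$ edge-disjoint paths in $G$. Then $G$ contains pairwise edge-disjoint $s_i$–$t_i$ paths, $1\le i\le k$.*

Thus in the Eulerian case one unit less than Thomassen's bound suffices, and only the terminals need be highly connected. Graphs on two vertices show that the connectivity cannot be lowered in either theorem, and that two edges cannot be deleted in Theorem 1.

**Theorem 3.** *For all positive integers $\lambda$ and $k$: if every finite $\lambda$-edge-connected graph is weakly $k$-linked, then so is every infinite one. In particular, Thomassen's conjecture for infinite graphs is equivalent to the conjecture for finite graphs.*

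For even $\lambda$, Theorem 3 is implicit in the method of [2]. The conjecture concerns only odd $\lambda$, where the lifting lemma of [2] does not apply. For odd $\lambda$ we prove the following, which removes the loss of one unit in [2, Corollary 5.2].

**Theorem 4.** *Let $\lambda$ be odd, and let $G_0$ be a nonempty finite subgraph of a $\lambda$-edge-connected graph $G$. Then some finite $\lambda$-edge-connected graph $M\supseteq G_0$ has an immersion in $G$ that is the identity on $G_0$. This is false for every even $\lambda\ge4$.*

**Scope and credit.** I do not prove Thomassen's conjecture in general. Routing two pairs with a common terminal as one unit, while avoiding a prescribed edge, is an idea from Okamura's path-removal theorem [12]. The finite cases of Theorems 1 and 2 can also be approached through that theorem, but I know of no earlier statement of them. Here the paths are not removed. They are recorded by marked edges that continue to count towards the connectivity. The treatment of infinite graphs builds on the framework of Thomassen [14] and on the linking fan of [2].

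## 2. Lifting

We write $\delta(X)$ for the set of edges with exactly one end in $X$, and $d(X)=|\delta(X)|$. Loops are allowed but do not count towards degrees. A graph is *$\lambda$-edge-connected* if $d(X)\ge\lambda$ whenever $\emptyset\ne X\subsetneq V$. With $e(\cdot,\cdot)$ counting the edges between two sets, we have
$$d(X)+d(Y)\ge d(X\cap Y)+d(X\cup Y),\tag{1}$$
$$d(X)+d(Y)=d(X\setminus Y)+d(Y\setminus X)+2e\big(X\cap Y,\;V\setminus(X\cup Y)\big).\tag{2}$$

To *lift* two non-loop edges $ca,cb$ is to replace them by an edge $ab$. In this section $c$ is a vertex of a finite graph such that
$$d(X)\ge\lambda\quad\text{whenever }\emptyset\ne X\subsetneq V-c.\tag{3}$$
Such a set $X$ is *dangerous* if $d(X)\le\lambda+1$. The pair $ca,cb$ is *admissible* if lifting it preserves (3), that is, if no dangerous set contains both $a$ and $b$. Let $n(X)$ be the number of edges from $c$ to $X$.

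**Lemma 5.** *(a) Every dangerous set $X$ satisfies $2n(X)\le d(c)+1$.*

*(b) Let $X$ be a maximal dangerous set, and let $Y\not\subseteq X$ be dangerous with $n(X\cap Y)\ge1$. Then $d(X\setminus Y)=\lambda$ and $d(X\cap Y)$ is odd. Moreover, either $d(X\cap Y)=\lambda$, or both $X\cup Y=V-c$ and $d(X\cap Y)\le2\lambda+2-d(c)$.*

*Proof.* Part (a) follows from $\lambda\le d((V-c)\setminus X)=d(X)+d(c)-2n(X)$.

In (b), maximality gives $X\not\subseteq Y$. The last term of (2) is at least $2$, so $d(X)=d(Y)=\lambda+1$ and $d(X\setminus Y)=\lambda$. Since $d(X)\equiv d(X\cap Y)+d(X\setminus Y)\pmod2$, the number $d(X\cap Y)$ is odd. If $X\cup Y\ne V-c$, then $d(X\cup Y)\ge\lambda+2$ by maximality. Otherwise $d(X\cup Y)=d(c)$. Now apply (1). ∎

The next lemma is a special case of a theorem of Bang-Jensen, Gabow, Jordán and Szigeti [3].

**Lemma 6.** *Let $\lambda$ be even, let $d(c)=2h$, and let $P$ be a set of at most $h$ non-loop edges at $c$. The non-loop edges at $c$ can be partitioned into pairs, none contained in $P$, so that lifting all pairs and deleting $c$ leaves a $\lambda$-edge-connected graph.*

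*Proof.* Use induction on $h$; the case $h=0$ is (3). Choose a non-loop edge $ca$, in $P$ if $P\ne\emptyset$. We claim that it has at least $h$ admissible partners.

This is clear if $a$ lies in no dangerous set. Otherwise let $X$ be a maximal dangerous set containing $a$. Suppose a dangerous set $Y\not\subseteq X$ also contains $a$. Lemma 5(a) gives $n(X\cup Y)\le2h-1$, so $X\cup Y\ne V-c$. Then Lemma 5(b) says that $\lambda$ is odd, a contradiction. Hence every edge from $c$ to a vertex outside $X$ is an admissible partner, and there are at least $h$ such edges.

At most $h-1$ of the partners lie in $P$. Lift $ca$ with a partner outside $P$ and apply induction. ∎

## 3. Finite graphs

A *system* consists of a finite graph $G$, a list of $r$ pairs of vertices called *demands*, and a classification of the edges. There are $j$ disjoint pairs of edges called *couples*, and at most one further edge called *forbidden*. All other edges are *free*. Edges of all three kinds count towards degrees and connectivity.

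A *solution* is a family of pairwise edge-disjoint trails, possibly of length zero, that use only free edges. It consists of:

- an $s$–$t$ trail for each demand $(s,t)$;
- two trails for each couple $\{aa',bb'\}$, joining either $a$ to $b$ and $a'$ to $b'$, or $a$ to $b'$ and $a'$ to $b$.

One system *reduces to* another if every solution of the second yields a solution of the first. The *load* of a vertex is the number of times it occurs as an end of a demand.

There are two *elementary reductions*. A demand $(s,s)$ can be deleted. Two demands $(u,t),(u,t')$ can be replaced by a couple of new edges, namely a loop at $u$ and an edge $tt'$.

Both operations decrease $r$. Neither increases $2j+r$ or decreases the connectivity, and both preserve the parity of degree plus load at every vertex. If neither applies, all loads are at most $1$.

**Lemma 7 (elimination).** *Consider a system in which $G$ is $2m$-edge-connected and has at least two vertices. Let $y$ have even degree, and assume one of the following.*

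*(i) There is no forbidden edge, $j\le m$, and $y$ has load $0$.*

*(ii) The forbidden edge is a non-loop edge at $y$, $j\le m-1$, and $y$ has load at most $1$.*

*Then the system reduces to a $2m$-edge-connected system on $V-y$ with $r$ demands and at most $j$ couples. In case (i), the new system has no forbidden edge, and the demands and the parities of the remaining degrees are unchanged.*

*Proof.* Let $q$ be the number of couples with an edge at $y$, increased by $1$ in case (ii). Then $2q\le d(y)$, and (3) holds with $c=y$ and $\lambda=2m$.

*Step 1.* Suppose some couple is $\{ya,yb\}$ with $a,b\ne y$. Take a pairing from Lemma 6 with $P=\emptyset$, but do not lift it. If $ya$ is paired with $yb$, put $p=a$. Otherwise let $yp$ and $yp'$ be the partners of $ya$ and $yb$. Replace the two edges of the couple by $pa$ and $pb$.

This is a reduction. A solution for the new couple provides an $a$–$b$ trail, which together with the trivial trail at $y$ serves the old couple.

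It also preserves (3). In the first case we have made an admissible lift and added a loop. In the second case, lift $yp,yp'$ and all the untouched pairs. The result is the graph of Lemma 6, except that $bp'$ is replaced by $bp$ and $pp'$. This replacement makes no cut smaller, and lifting makes no cut larger, so (3) holds.

The operation decreases $d(y)$ by $2$ and $q$ by $1$, and it preserves degree parities. Repeating it, we may assume that each couple has at most one non-loop edge at $y$, and still $2q\le d(y)$.

*Step 2.* Let $P$ be the set of non-free, non-loop edges at $y$, so that $|P|\le q$. Apply Lemma 6. Each edge of $P$ is paired with a free edge. At least $q-|P|$ pairs consist of two free edges, and $q-|P|$ is the number of couples that meet $y$ only in loops. Lift all pairs, delete $y$, and classify the new edges as follows.

- If $ya\in P$ is paired with the free edge $yv$, then $va$ takes over the role of $ya$. If $ya$ is coupled with a loop at $y$, move that loop to $v$. If $ya$ is forbidden and there is a demand $(y,t)$, replace that demand by $(v,t)$.
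- If a couple consists of a loop at $y$ and an edge not at $y$, give it its own pair $yv,yv'$ of free edges. The edge $vv'$ takes over the role of the loop.
- Discard each couple consisting of two loops at $y$. Trivial trails serve it.
- All other new edges are free.

Given a solution of the new system, replace each new free edge by its two original edges. Where a demand or couple had an end moved from $y$ to $v$, extend the corresponding trail along the free edge $vy$ reserved for it. For a couple $\{yy,ya\}$, extend only the $v$–$a$ trail and add the trivial trail at $y$. This solves the old system. ∎

**Proposition 8.** *A system has a solution if $G$ is $2m$-edge-connected and $2j+r\le2m-1$.*

*Proof.* Use induction on $|V|$, the case $|V|=1$ being trivial. After elementary reductions, all loads are at most $1$. Note that $j\le m-1$. By Lemma 7(ii), it suffices to arrange that the forbidden edge is a non-loop edge with an end $y$ of even degree. Let $G^-$ be $G$ without its forbidden edge, if it has one.

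*Case 1: $G^-$ is not $2m$-edge-connected.* Let $ab$ be the forbidden edge. The cuts of $G^-$ of size less than $2m$ are given by the sets $X$ with $a\in X$, $b\notin X$ and $d_G(X)=2m$. By (1), these sets are closed under intersection. Let $X_0$ be the smallest.

Since $d_{G^-}(X_0)=2m-1$ is odd, some $y\in X_0$ has odd degree in $G^-$. Replace the forbidden edge by $yb$. This edge crosses all the cuts just described, so the graph is still $2m$-edge-connected. The degree of $y$ is now even.

*Case 2: $G^-$ is $2m$-edge-connected and has a vertex $y$ of odd degree.* Add to $G^-$ a forbidden edge from $y$ to any other vertex.

*Case 3: $G^-$ is $2m$-edge-connected and all its degrees are even.* Any vertex $y$ has degree at least $2m>2j$ in $G^-$, so it meets a free non-loop edge. Use $G^-$ with this edge forbidden.

No case creates a free edge, so each is a reduction. ∎

Taking $j=0$ and $r=2m-1$ gives Theorem 1 for finite graphs, and in particular Huck's theorem.

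**Proposition 9.** *Let $m\ge1$. A system without a forbidden edge has a solution if $G$ is $2m$-edge-connected, $2j+r\le2m+1$, and degree plus load is even at every vertex.*

*Proof.* Use lexicographic induction on $(|V|,r,|E|)$. We may assume that $|V|\ge2$ and that all loads are at most $1$. Note that $j\le m$. A vertex of load $0$ has even degree and can be eliminated by Lemma 7(i). So assume that every vertex has load $1$, and hence odd degree.

We claim that some free non-loop edge lies in no cut of size $2m$. If there is no such cut, the claim holds because every degree exceeds $2j$.

Otherwise there are two disjoint inclusion-minimal sets $X$ with $d(X)=2m$. Choose one that spans at most $j\le m$ of the $2j$ edges in couples. It is not a singleton, since degrees are odd. For $x\in X$, minimality gives
$$2e(x,X-x)=d(x)+d(X-x)-2m\ge2m+2.$$
Thus $X$ spans a free non-loop edge. Suppose this edge lies in a cut $\delta(Y)$ of size $2m$. If $X\cup Y\ne V$, then $d(X\cap Y)=2m$ by (1). If $X\cup Y=V$, then $d(X\setminus Y)=2m$. Both contradict the minimality of $X$, which proves the claim.

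Let $yy'$ be such an edge. Delete it, and replace the demand $(y,t)$ by $(y',t)$. This is a reduction that preserves all the hypotheses, so induction applies. ∎

**Proof of Theorem 2.** If $k=1$, the edge $s_1t_1$ is not a bridge of $G+D$, so the required path exists. Let $m=\lfloor k/2\rfloor\ge1$.

Choose a finite subgraph $G_0$ containing the terminals and $2m$ edge-disjoint paths between any two of them. Let $T$ be the set of odd-degree vertices of $G_0+D$. For each component $K$ of $G-E(G_0)$,
$$|K\cap T|\equiv d_{G_0+D}(K)=d_{G+D}(K)\equiv0\pmod2.$$
Join the vertices of $T$ in pairs by paths in $G-E(G_0)$, and add the symmetric difference of these paths to $G_0$. The resulting finite graph satisfies the hypotheses, so we may assume that $G$ is finite.

By parity, a bridge of $G$ would separate two terminals, so $G$ has no bridge. Mader's theorem [8] (see [4]) says that the edges at a vertex of even degree, incident with no bridge, can all be lifted in pairs without changing the local edge-connectivity between any two other vertices. This operation preserves our hypotheses. Use it to remove the non-terminals one at a time. The remaining graph is $2m$-edge-connected, and Proposition 9 applies with $j=0$. ∎

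## 4. Finite models of infinite graphs

Loops play no role in this section and are discarded. An *immersion* of $M$ in $G$ maps vertices to vertices, and edges to pairwise edge-disjoint trails joining the images of their ends. We need not require the vertex map to be injective: identifying vertices with the same image preserves $\lambda$-edge-connectivity.

**Proposition 10.** *Let $G_0$ be a nonempty finite subgraph of a $\lambda$-edge-connected graph $G$. There are a finite $\lambda$-edge-connected graph $M\supseteq G_0$ and a set $Z\subseteq V(M)\setminus V(G_0)$ of vertices of degree $\lambda+1$ such that:*

- *$Z=\emptyset$ if $\lambda$ is odd;*
- *if $M'\subseteq M$ has degree at most $\lambda$ at each vertex of $Z$, then $M'\cup G_0$ has an immersion in $G$ that is the identity on $G_0$.*

A vertex set $C$ is *boundary-linked* if each edge of $\delta(C)$ can be assigned a ray in $G[C]$, starting at its end in $C$, so that these rays are pairwise edge-disjoint and belong to one end of $G[C]$. If $G$ is connected, then so is $G[C]$. We use three published results.

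**(T1)** [14, Theorem 1] If $G$ is connected and locally finite and $B$ is a finite vertex set, then $V(G)\setminus B$ has a finite partition into singletons and boundary-linked sets $C$ with $\delta(C)$ finite.

**(T2)** [14, Theorem 9] Every countable $\lambda$-edge-connected graph with finite edge multiplicities arises, by identifying vertices, from a $\lambda$-edge-connected graph with the same edge set whose blocks are all locally finite.

**(L)** Lovász [7, Problem 6.53] If (3) holds with $\lambda\ge2$ and $d(c)$ is even, then all edges at $c$ can be lifted in pairs so that deleting $c$ leaves a $\lambda$-edge-connected graph.

Part (a) of the next lemma is Thomassen's device for joining rays [14]. Part (b) is the linking fan of [2, Proposition 3.1], in the form we need.

**Lemma 11.** *Let $G$ be locally finite and $\lambda$-edge-connected, and let $C$ be boundary-linked with $\delta(C)$ finite. Let $\mathcal R$ be a nonempty subset of its rays, and let $F$ be a finite edge set avoided by the rays in $\mathcal R$.*

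*(a) For every partition of $\mathcal R$ into two nonempty classes, some trail in $G[C]-F$ joins the origins of two rays in different classes and is edge-disjoint from all other rays in $\mathcal R$.*

*(b) If $|\mathcal R|\le\lambda$, there is a vertex $v$ with edge-disjoint paths in $G[C]-F$ from $v$ to the origins, one path for each ray.*

*Proof.* (a) The rays belong to one end, so some path in $G[C]-F$ joins the union of the first class to the union of the second. A shortest such path, possibly trivial, contains no edge of any ray in $\mathcal R$. Add initial segments of two rays from different classes at its ends.

(b) Put $q=|\mathcal R|$, and let $S_0$ consist of the ends of the edges in $F\cup\delta(C)$. Given a finite set $S_i$, let $U_i$ be the component of $G-S_i$ containing tails of the rays. Choose a finite connected set $L_i\subseteq U_i$ containing every vertex of $U_i$ that has a neighbour in $S_i$. Put $S_{i+1}=S_i\cup L_i$. Note that $U_0$ lies in $G[C]-F$.

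Choose $v\in U_q$ and $q$ edge-disjoint paths from $v$ to $S_0$. Stop each path just before it first leaves $U_0$. Each of these paths, and each ray, meets all the disjoint sets $L_0,\dots,L_{q-1}$.

Add a new vertex $o$, and extend each ray by its own edge to $o$. Any $q-1$ edges miss one extended ray, one of the paths, and one of the graphs $G[L_0],\dots,G[L_{q-1}]$. So they do not separate $v$ from $o$. Menger's theorem gives the required paths. ∎

**Proof of Proposition 10.** The cases of finite $G$ and of $\lambda=1$ are trivial. Let $\lambda\ge2$, and suppose first that $G$ is infinite and locally finite. Put $A=V(G_0)$.

*Step 1: layers and contraction.* Choose finite sets $A=B_0\subseteq B_1\subseteq\dots\subseteq B_{\lambda+2}$ such that:

- $B_{i+1}$ contains all neighbours of $B_i$;
- $G[K\cap B_{i+1}]$ is connected for each component $K$ of $G-B_i$.

This is possible because $G-B_i$ has finitely many components. Apply (T1) to $B_{\lambda+2}$, and contract each boundary-linked set to a vertex, called a *hub*. The resulting graph $N$ is finite and $\lambda$-edge-connected. Each edge at a hub carries a ray of the corresponding set.

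We modify $N$ by lifts at hubs, discarding the rays of edges that disappear. Throughout, the edges of $N$ are represented by trails in $G$ that are edge-disjoint from one another and from the remaining rays. At a hub, the trail of an edge ends at the origin of its ray. When we apply Lemma 11, $F$ is the set of edges of $G[C]$ already used by trails.

*Step 2: lifting.* Call a hub *large* if its degree is at least $\lambda+2$ for even $\lambda$, or at least $\lambda+1$ for odd $\lambda$.

Suppose the edges at a large hub $c$ can be partitioned into two nonempty classes so that every pair from different classes is admissible. Lift the pair supplied by Lemma 11(a), and use its trail to represent the new edge. If $d(c)$ falls to $\lambda-1$, then $\lambda$ is odd. In that case remove $c$ using (L); Lemma 11(b) realises any pairing of its remaining edges.

In both cases $N$ remains $\lambda$-edge-connected and loses edges, so the process stops. At that point every large hub $c$ has the following property.

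(†) For every partition of the edges at $c$ into two nonempty classes, some dangerous set contains the other ends of two edges from different classes.

*Step 3: even $\lambda$.* Suppose a large hub $c$ remains. By (†), there is a maximal dangerous set $X$ with $n(X)\ge1$. By Lemma 5(a), $n(X)<d(c)$. So (†) gives a dangerous set $Y\not\subseteq X$ with $n(X\cap Y)\ge1$. Since $d(c)\ge\lambda+2$, Lemma 5(b) says that $d(X\cap Y)$ equals $\lambda$ and is odd, a contradiction.

Take $M=N$, and let $Z$ be the set of hubs of degree $\lambda+1$. Every hub has degree at most $\lambda$ in $M'$, so Lemma 11(b) completes the immersion.

In Steps 4–6, $\lambda$ is odd and all cuts are taken in $N$.

*Step 4: if $d(X)\le\lambda+1$ and $\delta(X)$ contains an edge at a hub $c$, then $A\subseteq X$ or $A\cap X=\emptyset$.*

For $0\le i\le\lambda+1$, let $K_i$ be the component of $G-B_i$ that contains the set contracted to $c$. Regard $K_i$ as a vertex set of $N$.

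Each contracted set is connected and has no neighbour in $B_{\lambda+1}$. Hence every edge at a hub has both ends in the same component of $G-B_i$, and lifts preserve this. In particular, the set
$$E_i=\delta(K_i)\cup E(G[K_i\cap B_{i+1}])$$
has not been changed by the lifts.

The $\lambda+2$ sets $E_i$ are pairwise disjoint, and each forms a connected graph. Some $E_i$ misses $\delta(X)$. Replacing $X$ by its complement if necessary, assume that no edge of $E_i$ has an end in $X$. Then
$$d(X)=d(X\cap K_i)+d(X\setminus K_i).$$
The given edge at $c$ lies inside $K_i$, so $X\cap K_i\ne\emptyset$ and the first term is at least $\lambda$. The second is then at most $1<\lambda$. Thus $X\subseteq K_i$, and $X$ misses $A$.

*Step 5: every hub $c$ lies in a set $W$ with $W\cap A=\emptyset$ and $d(W)=\lambda$.*

If $c$ is not large, take $W=\{c\}$. So let $c$ be large. We first show that some dangerous set $X$ with $n(X)\ge1$ meets $A$.

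Suppose not. Choose a maximal set $U\subseteq V(N)\setminus(A\cup\{c\})$ with
$$n(U)\ge1\quad\text{and}\quad d(U)-n(U)\le\lambda-1.$$
Such sets exist, because (†) gives a dangerous set that receives two edges from $c$.

If $n(U)<d(c)$, then (†) gives a dangerous set $Y$ with $n(Y\cap U)\ge1$ and $n(Y\setminus U)\ge1$. By assumption $Y$ misses $A$. By (1), $d(U\cup Y)\le d(U)+1$, while $n(U\cup Y)\ge n(U)+1$. This contradicts maximality. Hence $n(U)=d(c)$. But then $d(U\cup\{c\})=d(U)-n(U)<\lambda$, which is also a contradiction.

So there is a maximal dangerous set $X$ that meets $A$ and has $n(X)\ge1$. By Step 4, $A\subseteq X$. As in Step 3, there is a dangerous set $Y\not\subseteq X$ with $n(X\cap Y)\ge1$.

Lemma 5(b) gives $d(X\setminus Y)=\lambda$. Since $d(c)\ge\lambda+1$, it also shows that $d(X\cap Y)$ is odd and at most $\lambda+1$, hence equal to $\lambda$. By Step 4 applied to $Y$, one of $X\setminus Y$ and $X\cap Y$ contains $A$. Let $W$ be the complement of that set.

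*Step 6: the finite model.* Consider all sets $W$ with $W\cap A=\emptyset$ and $d(W)=\lambda$. By (1), the union of two intersecting such sets is another one. So the maximal ones are disjoint, and by Step 5 they cover the hubs. Contract each maximal set to obtain a $\lambda$-edge-connected graph $M\supseteq G_0$.

To immerse $M$, treat each maximal set $W$ as follows. Choose $w\in W$ and $\lambda$ edge-disjoint paths in $N$ from $w$ to the complement of $W$, each stopped on leaving $W$. Their last edges are exactly the edges of $\delta(W)$. Direct the paths away from $w$, and discard all other edges inside $W$ together with their rays.

Each hub in $W-w$ now has equally many incoming and outgoing edges. Repeated use of Lemma 11(a) joins its incoming edges to its outgoing edges in some order. No edge enters $w$, so this rerouting still gives $\lambda$ edge-disjoint trails from $w$ that end in the edges of $\delta(W)$.

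If $w$ is itself a hub, exactly $\lambda$ edges remain at it, and Lemma 11(b) replaces it by a vertex of $G$. Map the contracted set $W$ to the common initial vertex of these trails. Doing this for every $W$ gives the required immersion, with $Z=\emptyset$.

*Step 7: arbitrary graphs.* Reduce each infinite class of parallel edges to a finite class that has at least $\lambda$ edges and includes those in $G_0$. Choose finite subgraphs $G_0\subseteq G_1\subseteq\cdots$ so that any two vertices of $G_i$ are joined by $\lambda$ edge-disjoint paths in $G_{i+1}$. Their union is countable and $\lambda$-edge-connected. Let $G'$ be the graph that (T2) provides for this union. Its blocks are $\lambda$-edge-connected and locally finite.

Choose a finite connected subgraph $J$ of $G'$, with at least one edge, that contains all edges of $G_0$ and a copy of each vertex of $G_0$. For each of the finitely many blocks $Q$ that contain an edge of $J$, apply the locally finite case to $J\cap Q\subseteq Q$.

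Glue the resulting finite graphs along their vertices in $J$. Since $J$ is connected, the union is $\lambda$-edge-connected. Finally, identify the vertices of $J$ that are copies of the same vertex of $G$. The vertices of the sets $Z$ are unaffected. The immersions in the different blocks are edge-disjoint, so they combine to give the required immersions in $G$. ∎

## 5. Proofs of Theorems 1, 3 and 4

**Proof of Theorem 3.** Let $G_0$ consist of the terminals, and take $M$ and $Z$ from Proposition 10. By hypothesis, $M$ contains the required paths. Let $M'$ be their union.

If $Z\ne\emptyset$, then $\lambda+1$ is odd. Vertices of $Z$ are not terminals, so their degrees in $M'$ are even, and therefore at most $\lambda$. The immersion of $M'\cup G_0$ now gives edge-disjoint $s_i$–$t_i$ trails in $G$, and these contain the required paths. ∎

**Proof of Theorem 1.** We may assume that $e$ is not a loop. Let $G_0$ consist of the terminals and the edge $e$ with its ends. Apply Proposition 10 with $\lambda=k+1$. By Proposition 8, the required paths exist in $M-e$. Transfer them to $G$ as in the previous proof. The immersion maps $e$ to itself, so the trails of all other edges avoid $e$. ∎

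**Proof of Theorem 4.** For odd $\lambda$, this is Proposition 10 with $M'=M$.

Now let $\lambda=2m\ge4$. Choose $q\ge2m$ so that $\sigma=1+2+\dots+(m-1)+q$ is odd. Let $G$ have vertex set $\mathbb Z$, with two integers adjacent when their distance lies in $\{1,\dots,m-1,q\}$. This graph is $2m$-regular.

It is also $2m$-edge-connected. A nonempty finite set has at least two boundary edges of each length. A finite cut with two infinite sides separates all large positive integers from all large negative ones, so it contains at least $q$ edges of length $q$.

Let $G_0$ consist of the $\sigma$ edges between the positive and the non-positive integers. Suppose $M$ exists. After identifying vertices with the same image, we may assume that $V(M)\subseteq\mathbb Z$. Every vertex of $M$ then has degree exactly $2m$, so all cuts of $M$ are even.

On the other hand, each edge of $G_0$ is mapped to itself, so no other trail joins a positive integer to a non-positive one. Hence $M$ has a cut of the odd size $\sigma$, a contradiction. ∎
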